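\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defx}[thmx]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cl}[1]{\langle #1 \rangle}

\begin{document}

\title{Short proofs of two theorems on tracial $\cZ$-absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Amini, Golestani, Jamali, and Phillips on simple tracially $\cZ$-absorbing C*-algebras. We write down two unitaries and an isometry which generate a simple purely infinite C*-algebra that is not $\cZ$-absorbing, and we check both properties by hand, without von Neumann algebras. We then prove one interpolation property for the Cuntz semigroup of an arbitrary simple tracially $\cZ$-absorbing C*-algebra. Almost unperforation and weak almost divisibility are special cases of it.
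\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec_intro}

The Jiang-Su algebra $\cZ$ is simple, unital, infinite dimensional, and isomorphic to its own infinite tensor power \cite{JS}. A C*-algebra $A$ is called $\cZ$-absorbing if $A \cong A \otimes \cZ$. R{\o}rdam proved that the Cuntz semigroup $W(A)$ of such an algebra is almost unperforated \cite{Ro04}. For simple unital algebras, Hirshberg and Orovitz \cite{HO} drew the same conclusion from a weaker, local hypothesis. Amini, Golestani, Jamali, and Phillips \cite{AGJP} extended that hypothesis to algebras without a unit; see also \cite{CLS}.

\begin{defx}[\cite{AGJP}]\label{def_tz}
Let $A \not\cong \C$ be a simple C*-algebra. It is \emph{tracially $\cZ$-absorbing} if, given $n \in \N$, $\ep > 0$, a finite set $F \subseteq A$, and $x, d \in A_+$ with $d \neq 0$, one can find a c.p.c.\ order zero map $\ph \colon M_n \to A$ satisfying:
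\begin{enumerate}
\item $(x^2 - x \ph(1) x - \ep)_+ \precsim d$.
\item $\| [\ph(z), c] \| < \ep$ for all $c \in F$ and all contractions $z \in M_n$.
\end{enumerate}
\end{defx}

Two principal theorems of \cite{AGJP} say that this condition does not imply $\cZ$-absorption, even for purely infinite algebras, and that it nevertheless forces comparison and divisibility in $W(A)$. Our aim is to give simpler proofs of both, in their full generality. No result of \cite{AGJP} is used. (That paper also proves permanence properties and lists classes of examples. We need only the purely infinite class, and do not revisit the others.)

\begin{thmx}[\cite{AGJP}]\label{thm_pi}
A simple separable unital C*-algebra can be purely infinite, and therefore tracially $\cZ$-absorbing, without being $\cZ$-absorbing.
\end{thmx}

The proof in \cite{AGJP} builds on Dykema and R{\o}rdam \cite{DR}. It starts from Barnett's type~III free product factors and his commutator inequality for them \cite{Ba}. A separable purely infinite subalgebra is obtained either by an inductive construction or from a theorem of Dykema \cite{Dy}, and central copies of a dimension drop algebra are then excluded by a quantitative argument. A related obstruction in the Calkin algebra, due to Farah \cite{Fa}, rests on property~(T).

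Our example is generated by operators which permute or shift an orthonormal basis. It is a concrete form of Kumjian's Cuntz-Pimsner algebra \cite{Km} for the regular representation of a free group, so its pure infiniteness is known. Kumjian's proof uses Takai duality and the Connes spectrum. We give a direct one, in the spirit of Cuntz's compressions by isometries \cite{Cu}. The point, which we have not found in the literature, is that in this representation the algebra commutes with a second action of the free group. The paradoxical decomposition of Murray and von Neumann \cite[Section~6.2]{MvN} therefore applies to it, and produces a character on central sequences. Such characters are a known obstruction to $\cZ$-absorption \cite{KR15}.

\begin{thmx}[\cite{AGJP}]\label{thm_cu}
The following hold in every simple tracially $\cZ$-absorbing C*-algebra $A$, for all $a, b \in M_\infty(A)_+$.
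\begin{enumerate}
\item\label{cu1} \emph{(Almost unperforation.)} If $(k+1) \cl{a} \leq k \cl{b}$ for some $k \in \N$, then $a \precsim b$.
\item\label{cu2} \emph{(Weak strict comparison.)} If $a$ is in the closed ideal generated by $b$, and $D(a) < D(b)$ for all dimension functions $D$ with $D(b) = 1$, then $a \precsim b$.
\item\label{cu3} \emph{(Weak almost divisibility.)} For $n \in \N$ and $\ep > 0$, some $\eta \in W(A)$ satisfies $n \eta \leq \cl{a}$ and $\cl{(a - \ep)_+} \leq (n+1) \eta$.
\end{enumerate}
\end{thmx}

The proofs of Part~\eqref{cu1} in \cite{AGJP} and \cite{CLS} follow \cite{HO}. They treat first the case in which $0$ is an accumulation point of the spectrum of $b$, where an element implementing $a \precsim b$ is assembled through a long chain of norm estimates. Part~\eqref{cu3} is then proved separately in \cite{AGJP}, from Part~\eqref{cu2} and permanence under hereditary subalgebras. For separable algebras there is another route, through the equivalence with tracial approximate divisibility \cite{FLL}. We obtain Parts \eqref{cu1} and~\eqref{cu3} together, as the cases $n = m + 1$ and $(a, m) = (b, n)$ of the next result.

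\begin{thmx}\label{thm_int}
Let $A$ be a simple tracially $\cZ$-absorbing C*-algebra. Suppose that $a, b \in M_\infty(A)_+$ and $m, n \in \N$ satisfy $n \cl{a} \leq m \cl{b}$. Then for every $\ep > 0$ there is $\eta \in W(A)$ such that
\[
n \eta \leq \cl{b}
\qquad \text{and} \qquad
\cl{(a - \ep)_+} \leq (m+1) \eta .
\]
\end{thmx}

The idea is that multiplication by $\ph(e_{1,1})$ divides Cuntz classes by~$n$, up to a small error. This is R{\o}rdam's computation in \cite[Lemma~4.3]{Ro04}, carried out in a sequence algebra instead of a tensor product. To pay for the error, we first remove a small piece of~$b$. That step is a variant of \cite[Lemma~3.1]{HO}, which concerns projections; ours applies to every~$b$. The proof needs no spectral case distinction and no permanence properties. Dimension functions enter only in Part~\eqref{cu2} of Theorem~\ref{thm_cu}, which we deduce from Part~\eqref{cu1} by a general result of R{\o}rdam, just as in \cite{AGJP}.

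\medskip

Section~\ref{sec_pre} collects what we need about Cuntz subequivalence. Section~\ref{sec_pi}, which can be read on its own, proves Theorem~\ref{thm_pi}. Section~\ref{sec_cu} proves Theorems \ref{thm_int} and~\ref{thm_cu}.

\medskip

Our notation is standard. We write $a \precsim b$ if $v_k b v_k^* \to a$ for some matrices $v_k$ over $A$, and $a \sim b$ if also $b \precsim a$. The class of $a$ in $W(A) = M_\infty(A)_+ / {\sim}$ is $\cl{a}$. A dimension function is an additive order preserving map $W(A) \to [0, \infty]$. The direct sum of $r$ copies of $a$ is $a \otimes 1_r$, and the $e_{i,j}$ are the matrix units of $M_n$. We put $A_\infty = \ell^\infty(\N, A) / c_0(\N, A)$, which contains $A$ as the constant sequences. An algebra is elementary if it is isomorphic to $K(H)$ for some Hilbert space~$H$.

\section{Preliminaries on Cuntz comparison}\label{sec_pre}

This section contains two lemmas, neither of which involves tracial $\cZ$-absorption. We freely use the following basic facts about positive elements $a, b$ of a C*-algebra $A$; see \cite[Section~2]{KR00} and \cite[Section~4]{Ro04}.
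\begin{itemize}
\item If $\| a - b \| < \ep$, then $(a - \ep)_+ \precsim b$. If $(a - \ep)_+ \precsim b$ for all $\ep > 0$, then $a \precsim b$.
\item If $a \in \overline{b A b}$, for instance if $a$ is dominated by a multiple of $b$, then $a \precsim b$. Also $a \sim a^2$, and $w^* w \sim w w^*$ for all $w \in A$.
\item $\cl{a + b} \leq \cl{a} + \cl{b}$, with equality when $a b = 0$.
\end{itemize}

We also use Glimm's lemma \cite[Proposition~4.10]{KR00}: a C*-algebra with an irreducible representation of dimension at least $N$ contains a nonzero homomorphic image of $C_0((0,1]) \otimes M_N$. A nonzero hereditary subalgebra of a simple nonelementary C*-algebra is simple and infinite dimensional. So, for every $N$, it contains $N$ nonzero positive elements which are pairwise orthogonal and Cuntz equivalent.

\begin{lemma}\label{lem_lift}
Let $(x_j)$ and $(y_j)$ be bounded sequences in $M_k(A)_+$ whose images $x, y \in M_k(A_\infty)$ satisfy $x \precsim y$. For every $\ep > 0$ there is $\delta > 0$ such that $(x_j - \ep)_+ \precsim (y_j - \delta)_+$ for all large~$j$.
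\end{lemma}

\begin{proof}
Choose $v$ with $\| x - v y v^* \| < \ep$, and then $\delta > 0$ with $\| x - v (y - \delta)_+ v^* \| < \ep$. If $(v_j)$ represents $v$, then $\| x_j - v_j (y_j - \delta)_+ v_j^* \| < \ep$ for all large~$j$.
\end{proof}

The next lemma removes a nonzero piece of $b$ while keeping almost all of its class.

\begin{lemma}\label{lem_room}
Let $A$ be a simple nonelementary C*-algebra, let $b \in M_r(A)_+$ be nonzero, and let $m, N \in \N$. There are $b_0 \in M_r(A)_+$ and $d \in A_+ \setminus \{0\}$ such that
\[
m \cl{b} \leq (m+1) \cl{b_0}
\qquad \text{and} \qquad
\cl{b_0} + N \cl{d} \leq \cl{b}.
\]
\end{lemma}

\begin{proof}
By Glimm's lemma, $B = \overline{b M_r(A) b}$ contains pairwise orthogonal, Cuntz equivalent, nonzero positive elements $c_0, \ldots, c_m$. Scale so that $\| c_0 \| = 2$, and define elements of $B$ by
\[
e = \min(c_0, 1), \qquad
f = (c_0 - 1)_+, \qquad
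b_0 = (1 - e) b (1 - e).
\]
Then $f \neq 0$ and $(1 - e) f = 0$. Hence $b_0 f = 0$, and $\cl{b_0} + \cl{f} \leq \cl{b}$. Some diagonal entry $f' \in A_+$ of $f$ is nonzero, and $f' \precsim f$. Glimm's lemma in $\overline{f' A f'}$ gives $d \in A_+ \setminus \{0\}$ with $N \cl{d} \leq \cl{f}$. This proves the second inequality.

Put $c = c_1 + \cdots + c_m$. Since $c \in B$, we can write $c^{1/2} = \lim_k b^{1/2} w_k$ with $w_k \in B$. Since $e c = 0$,
\[
c = \lim_k \, (1 - e) b^{1/2} w_k w_k^* b^{1/2} (1 - e).
\]
Each term is dominated by a multiple of $b_0$, so $m \cl{e} \leq \cl{c} \leq \cl{b_0}$. Finally, $b \leq 2 b_0 + 2 e b e$ gives $\cl{b} \leq \cl{b_0} + \cl{e}$. Therefore $m \cl{b} \leq m \cl{b_0} + m \cl{e} \leq (m+1) \cl{b_0}$.
\end{proof}

\section{A purely infinite algebra which is not $\cZ$-absorbing}\label{sec_pi}

Here we define the example, show that it is simple and purely infinite, and show that almost central elements act almost as scalars on one vector. Theorem~\ref{thm_pi} follows at once.

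Let $\Gamma$ be a countable free group of rank at least two, and let $\alpha, \beta$ be two of its free generators. Let $X$ be the set of nonempty finite \emph{strings} $w = (g_1, \ldots, g_k)$ of elements of $\Gamma$. Concatenation is written $(w, w')$. For $g \in \Gamma$, form $g w$ by multiplying the first entry of $w$ on the left by $g$, and form $w g$ by multiplying the last entry on the right by $g$. These two actions commute. On $\ell^2(X)$, with basis $(\delta_w)_{w \in X}$, define unitaries $u_g$, $v_g$ and an isometry $s$ by
\[
u_g \delta_w = \delta_{g w}, \qquad
v_g \delta_w = \delta_{w g^{-1}}, \qquad
s \delta_w = \delta_{(1, w)}.
\]
Let $A_0$ be the $*$-algebra generated by $s$ and the $u_g$, and let $A$ be its norm closure. Then $A$ is separable and unital. In rank two it is generated by $u_\alpha$, $u_\beta$, and $s$. Directly from the definitions, $s^* u_g s = 0$ for $g \neq 1$, and every $v_g$ commutes with~$A$.

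\begin{proposition}\label{prop_pi}
For every nonzero $a \in A_+$ there is $z \in A$ with $z^* a z = 1$.
\end{proposition}

\begin{proof}
For $w = (g_1, \ldots, g_k)$, the isometry $s_w = u_{g_1} s \cdots u_{g_k} s \in A$ acts by $s_w \delta_{w'} = \delta_{(w, w')}$. For $h \in \Gamma$ and finitely supported $\xi \in \ell^2(X)$, put
\[
t_h(\xi) = \sum_{w \in X} \xi(w) s_{w h} \in A.
\]
The algebra $A_0$ preserves the finitely supported vectors. We claim that if $\xi, \zeta$ are finitely supported and $x \in A_0$, then for all but finitely many~$h$,
\begin{equation}\label{eq_t}
t_h(\zeta)^* t_h(\xi) = \langle \xi, \zeta \rangle 1
\qquad \text{and} \qquad
x \, t_h(\xi) = t_h(x \xi).
\end{equation}

For the first identity, we must show that if $w \neq w'$, then $s_{w h}$ and $s_{w' h}$ have orthogonal ranges for all but finitely many $h$. The ranges are orthogonal unless one of the strings $w h$, $w' h$ is an initial segment of the other. This cannot happen if the lengths are equal. If, say, $w$ is shorter and has length $k$, it forces $g_k h = g_k'$, which determines~$h$.

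The elements $x$ which satisfy the second identity for every $\xi$ form an algebra. So we may take $\xi = \delta_w$, and take $x$ to be $u_g$, $s$, or $s^*$. The first two cases hold for all $h$. Let $x = s^*$. If $w = (g, w')$ with $w' \in X$, then $s^* s_{w h} = (s^* u_g s) s_{w' h}$, and both sides of the identity equal $s_{w' h}$ if $g = 1$ and $0$ otherwise. If $w = (g)$, then $s^* \delta_w = 0$, while $s^* s_{w h} = s^* u_{g h} s = 0$ for $h \neq g^{-1}$. The claim is proved.

Now assume $\| a \| = 1$. Choose $x \in A_0$ with $\| a - x \| < \frac{1}{3}$, and a finitely supported unit vector $\xi$ with $\langle a \xi, \xi \rangle > \frac{2}{3}$. Since $\Gamma$ is infinite, \eqref{eq_t} provides $h$ such that $t = t_h(\xi)$ is an isometry and $t^* x t = \langle x \xi, \xi \rangle 1$. Then $\| t^* a t - \langle a \xi, \xi \rangle 1 \| < \frac{2}{3}$, so $t^* a t$ is invertible. Take $z = t (t^* a t)^{-1/2}$.
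\end{proof}

Let $\Omega = \delta_{(1)}$, and let $\omega(x) = \langle x \Omega, \Omega \rangle$ be the associated state on~$A$.

\begin{lemma}\label{lem_gap}
For all $x \in A$,
\[
\| x \Omega - \omega(x) \Omega \|
 \leq 16 \max \bigl( \| [u_\alpha, x] \|, \, \| [u_\beta, x] \| \bigr).
\]
\end{lemma}

\begin{proof}
Call the maximum $\rho$. The vector $\xi = x \Omega - \omega(x) \Omega$ is supported on $X \setminus \{ (1) \}$. The unitary $u_g v_g$ implements the permutation $w \mapsto g w g^{-1}$ of $X$ and fixes $\Omega$. As $v_g$ commutes with $x$, we have $u_g v_g x \Omega = u_g x u_g^* \Omega$. Hence $\| u_g v_g \xi - \xi \| \leq \rho$ for $g \in \{ \alpha, \beta, \beta^{-1} \}$. Write $\| \xi \|_S$ for the norm of the restriction of $\xi$ to a set $S \subseteq X$. For these three $g$ we get
\begin{equation}\label{eq_inv}
\bigl| \, \| \xi \|_{g S g^{-1}} - \| \xi \|_S \, \bigr| \leq \rho.
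\end{equation}

Let $S$ consist of the strings whose first entry, as a reduced word, begins with $\alpha$ or $\alpha^{-1}$. Suppose $w \notin S$ and $w \neq (1)$. The first entry of $\alpha^{-1} w \alpha$ is $\alpha^{-1} g_1$ if $w$ has length at least two, and is $\alpha^{-1} g_1 \alpha$ with $g_1 \neq 1$ otherwise. In both cases it begins with $\alpha^{-1}$. So $S$ and $\alpha S \alpha^{-1}$ cover the support of $\xi$. On the other hand, $S$, $\beta S \beta^{-1}$, and $\beta^{-1} S \beta$ are disjoint, because their first entries begin with $\alpha^{\pm 1}$, $\beta$, and $\beta^{-1}$ respectively. By~\eqref{eq_inv},
\[
\sqrt{3} \, ( \| \xi \|_S - \rho ) \leq \| \xi \| \leq \sqrt{2} \, ( \| \xi \|_S + \rho ).
\]
Thus $\bigl( \frac{1}{\sqrt{2}} - \frac{1}{\sqrt{3}} \bigr) \| \xi \| \leq 2 \rho$, and the coefficient on the left exceeds $\frac{1}{8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pi}]
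We have $A \not\cong \C$, since $s$ is a nonunitary isometry. By Proposition~\ref{prop_pi}, $A$ is simple and all its nonzero positive elements are Cuntz equivalent to $1$. So $A$ is purely infinite, and Definition~\ref{def_tz} holds with $\ph = 0$.

Suppose $A \cong A \otimes \cZ$. Then $A \cong A \otimes \cZ \otimes \cZ \otimes \cdots$, and the successive factors give unital homomorphisms $\iota_j \colon \cZ \to A$ with $\| [a, \iota_j(z)] \| \to 0$ for all $a \in A$ and $z \in \cZ$. For $y, z \in \cZ$, Lemma~\ref{lem_gap} gives
\[
\bigl| \omega(\iota_j(y z)) - \omega(\iota_j(y)) \, \omega(\iota_j(z)) \bigr|
 \leq \| y \| \cdot \bigl\| \iota_j(z) \Omega - \omega(\iota_j(z)) \Omega \bigr\|
 \longrightarrow 0.
\]
So any weak* cluster point of the states $\omega \circ \iota_j$ is a character of $\cZ$. This is impossible, since $\cZ$ is simple and infinite dimensional.
\end{proof}

\begin{remark}
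The last paragraph uses only an inequality of the form in Lemma~\ref{lem_gap}. With Barnett's inequality (see \cite[Theorem~1.1]{DR}) in its place, it also replaces the dimension drop argument for the free product examples of \cite[Section~5]{AGJP}.
\end{remark}

\section{Interpolation in the Cuntz semigroup}\label{sec_cu}

From now on $A$ is an arbitrary simple tracially $\cZ$-absorbing C*-algebra. We first divide by $n$ with an error term, and then absorb the error using Lemma~\ref{lem_room}.

We need one identity from the structure theorem for order zero maps \cite[Theorem~3.3]{WZ}: if $\ph$ is a c.p.c.\ order zero map on $M_n$, then $\ph(z) \ph(z') = \ph(1) \ph(z z')$ for all $z, z' \in M_n$.

\begin{lemma}\label{lem_div}
Suppose that $a, b \in M_r(A)_+$ and $m, n \in \N$ satisfy $n \cl{a} \leq m \cl{b}$. For every $\ep > 0$ and $d \in A_+ \setminus \{0\}$, there is $\eta \in W(A)$ such that
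\[
n \eta \leq \cl{b}
\qquad \text{and} \qquad
\cl{(a - \ep)_+} \leq m \eta + r \cl{d}.
\]
\end{lemma}

\begin{proof}
Choose matrices $v_k$ over $A$ with $v_k (b \otimes 1_m) v_k^* \to a \otimes 1_n$. Let $C \subseteq A$ be the separable C*-algebra generated by the entries of $a$, $b$, and all the $v_k$. Put $x = \bigl( r \sum_i a_{i,i} \bigr)^{1/2} \in C$. Then
\[
a \leq r \operatorname{diag}(a_{1,1}, \ldots, a_{r,r}) \leq x^2 \otimes 1_r.
\]

Apply Definition~\ref{def_tz} to $n$, $x$, and $d$, with tolerances $1/j$ and with increasing finite sets whose union is dense in $C$. We get c.p.c.\ order zero maps $\ph_j \colon M_n \to A$ such that $y_j = x^2 - x \ph_j(1) x$ satisfies
\begin{equation}\label{eq_small}
(y_j - 1/j)_+ \precsim d,
\end{equation}
and such that the induced order zero map $\ph \colon M_n \to A_\infty$ has range commuting with $C$. Let $y = (1 - \ph(1)) x^2 \in A_\infty$ be the image of $(y_j)$, and put $h = \ph(e_{1,1})$. Elements of the range of $\ph$ will multiply matrices over $C$ entrywise.

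For $c \in M_r(C)_+$, the positive elements $\ph(e_{i,i}) c$ are pairwise orthogonal and add up to $\ph(1) c$. Each is Cuntz equivalent to $h c$, because $w = \ph(e_{i,1}) c$ satisfies $w^* w = (h c)^2$ and $w w^* = (\ph(e_{i,i}) c)^2$. So $\cl{\ph(1) c} = n \cl{h c}$ in $W(A_\infty)$. In particular,
\begin{equation}\label{eq_lower}
n \cl{h b} = \cl{\ph(1) b} \leq \cl{b}.
\end{equation}
Multiplying the relation $v_k (b \otimes 1_m) v_k^* \to a \otimes 1_n$ by $h$ shows that $n \cl{h a} \leq m \cl{h b}$. Moreover $a = \ph(1) a + (1 - \ph(1)) a \leq \ph(1) a + y \otimes 1_r$. Hence
\begin{equation}\label{eq_upper}
\cl{a} \leq n \cl{h a} + r \cl{y} \leq m \cl{h b} + r \cl{y}.
\end{equation}

It remains to return to $A$. The element $h b$ is represented by the sequence $b_j = b^{1/2} (\ph_j(e_{1,1}) \otimes 1_r) b^{1/2}$. Lemma~\ref{lem_lift}, applied to~\eqref{eq_upper}, gives $\delta > 0$ such that for all large~$j$,
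\[
\cl{(a - \ep)_+} \leq m \cl{(b_j - \delta)_+} + r \cl{(y_j - \delta)_+}.
\]
Applied to~\eqref{eq_lower}, with $\delta$ in place of $\ep$, it gives $n \cl{(b_j - \delta)_+} \leq \cl{b}$ for all large $j$. Fix $j > 1/\delta$ for which both inequalities hold. By~\eqref{eq_small}, the class $\eta = \cl{(b_j - \delta)_+}$ has the required properties.
\end{proof}

\begin{corollary}\label{cor_ne}
If $A \neq 0$, then $A$ is not elementary.
\end{corollary}

\begin{proof}
Otherwise $A \cong K(H)$ with $\dim H \geq 2$. Apply Lemma~\ref{lem_div} with $a = b$ a projection of rank two, $d$ a projection of rank one, $r = 1$, $m = n = 3$, and $\ep = \frac{1}{2}$. Comparing ranks in $3 \eta \leq \cl{b}$ gives $\eta = 0$. Then $a \precsim d$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_int}]
If $b = 0$, then $a = 0$ and we take $\eta = 0$. Otherwise, choose $r$ with $a, b \in M_r(A)$. By Corollary~\ref{cor_ne} and Lemma~\ref{lem_room}, there are $b_0 \in M_r(A)_+$ and $d \in A_+ \setminus \{0\}$ such that
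\[
n \cl{a} \leq m \cl{b} \leq (m+1) \cl{b_0}
\qquad \text{and} \qquad
\cl{b_0} + n r \cl{d} \leq \cl{b}.
\]
Lemma~\ref{lem_div}, with $b_0$ and $m + 1$ in place of $b$ and $m$, gives $\eta_0$ such that
\[
n \eta_0 \leq \cl{b_0}
\qquad \text{and} \qquad
\cl{(a - \ep)_+} \leq (m+1) \eta_0 + r \cl{d}.
\]
Take $\eta = \eta_0 + r \cl{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cu}]
For~\eqref{cu1}, use Theorem~\ref{thm_int} with $m = k$ and $n = k + 1$. For every $\ep > 0$ it gives $\eta$ with $\cl{(a - \ep)_+} \leq (k+1) \eta \leq \cl{b}$. So $a \precsim b$.

For~\eqref{cu3}, use Theorem~\ref{thm_int} with $b = a$ and $m = n$.

For~\eqref{cu2}, we quote \cite[Corollary~4.7]{Ro04}: if $B$ is any C*-algebra with $W(B)$ almost unperforated, if $a, b \in B_+$ and $a \in \overline{B b B}$, and if $D(a) < D(b)$ for every dimension function $D$ on $B$ with $D(b) = 1$, then $a \precsim b$. Apply this to a matrix algebra $B = M_r(A)$ containing $a$ and $b$. Its Cuntz semigroup is $W(A)$, which is almost unperforated by~\eqref{cu1}.
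\end{proof}

\end{document}
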